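\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}

\begin{document}
\title{Disjoint simplices from matroids and sparse hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X\subset\R^d$ have the order type of the vertex set of a cyclic polytope, and suppose that $X$ is the union of $n$ disjoint bases of a matroid of rank $d$. We show that the bases can be chosen with pairwise disjoint convex hulls. This proves the Kano--Suzuki conjecture for such point sets, with any number of colors and parts, and settles the case $k=d$ of a question of Holmsen, Kyn\v{c}l and Valculescu.

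We also show that, for $N$ points in general position in $\R^d$, any $\binom{N}{d-1}+1$ of the $(d-1)$-dimensional simplices they span include two disjoint ones. This proves the 1989 conjecture of Akiyama and Alon for two simplices in every dimension, with an asymptotically optimal constant. Moreover, given more than $2d^3t\binom{N}{d-1}$ of these simplices, some hyperplane has $t$ vertex-disjoint ones on each side. This is optimal up to a factor depending only on $d$.
\end{abstract}

\section{Introduction}

Given a point set and a family of admissible subsets, when can we find admissible subsets with disjoint convex hulls? In the classical setting the points have $d$ colors, the colorful subsets are the admissible ones, and the ham sandwich theorem gives the answer. We prove three results for families without this product structure. They concern a conjecture of Holmsen, Kyn\v{c}l and Valculescu~\cite{HKV} and a conjecture of Akiyama and Alon~\cite{AA}.

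\paragraph{Definitions.}
A finite set $X\subset\R^d$ is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent. It is \emph{cyclic} if, in addition, it has a linear order in which all increasing $(d+1)$-tuples have the same orientation. Thus cyclic sets are those with the order type of points on the moment curve. A subset of a colored set is \emph{$d$-colorful} if at least $d$ colors appear in it.

A \emph{$d$-graph on $X$} is a family $F$ of $d$-element subsets of $X$, called \emph{edges}. Two edges are \emph{disjoint} if their convex hulls do not meet, and \emph{vertex-disjoint} if they share no point of $X$. We write $[n]=\{1,\dots,n\}$.

\paragraph{The results.}
Our first result is about partitions into the bases of a matroid.

\begin{theorem}\label{thm_cyclic}
Let $X$ be a cyclic set in $\R^d$, and let $M$ be a matroid of rank at most $d$ on $X$. If $X$ can be partitioned into $n$ bases of $M$, then it can be partitioned into $n$ bases with pairwise disjoint convex hulls. Given the order of $X$ and an independence oracle for $M$, such a partition can be found in time polynomial in $|X|$.
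\end{theorem}

It is motivated by the following conjecture, whose case $k=d$ is due to Kano and Suzuki~\cite[Conjecture 3]{KK}.

\begin{conjecture}[Holmsen--Kyn\v{c}l--Valculescu~\cite{HKV}]\label{conj_hkv}
Let $k,m\ge d\ge2$. If a set of $kn$ points in general position in $\R^d$, colored with $m$ colors, has a partition into $n$ $d$-colorful sets of size $k$, then it has such a partition whose parts have pairwise disjoint convex hulls.
\end{conjecture}

The authors of~\cite{HKV} single out cyclic sets as an unresolved case that might have a purely combinatorial solution. The $d$-colorful sets of size $d$ are the bases of a truncated partition matroid, so Theorem~\ref{thm_cyclic} provides such a solution when $k=d$.

\begin{corollary}\label{cor_ks}
Conjecture~\ref{conj_hkv} holds for cyclic sets when $k=d$, for all $d$, $m$ and $n$.
\end{corollary}

In the other two results, both the point set and the admissible family are arbitrary. Here the guiding problem is the following.

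\begin{conjecture}[Akiyama--Alon~\cite{AA}]\label{conj_aa}
For fixed $d$ and $t$, a $d$-graph on $N$ points in general position in $\R^d$ with no $t$ pairwise disjoint edges has $O(N^{d-1})$ edges.
\end{conjecture}

We prove the case $t=2$ in every dimension.

\begin{theorem}\label{thm_two}
Let $d\ge2$, and let $X$ be a set of $N$ points in general position in $\R^d$. Every $d$-graph on $X$ with more than $\binom{N}{d-1}$ edges has two disjoint edges.
\end{theorem}

The $\binom{N-1}{d-1}$ edges through a fixed point pairwise intersect, so the bound is asymptotically optimal. It is attained for $N=2d-1$, when any two edges share a vertex.

Our last result is a ham sandwich theorem for arbitrary $d$-graphs. It gives the bipartite form of Conjecture~\ref{conj_aa} for every $t$.

\begin{theorem}\label{thm_sandwich}
Let $d\ge2$ and $t\ge1$, and let $X$ be a set of $N$ points in general position in $\R^d$. For every $d$-graph on $X$ with more than $2d^3t\binom{N}{d-1}$ edges there is a hyperplane such that each of its two open sides contains $t$ pairwise vertex-disjoint edges.
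\end{theorem}

The dependence on both $N$ and $t$ is optimal. The edges meeting a fixed set of $2t-1$ points include no $2t$ vertex-disjoint ones, and there are $(2t-1-o(1))\binom{N}{d-1}$ of them.

\paragraph{Relation to previous results.}
Akiyama and Alon~\cite{AA} proved Conjecture~\ref{conj_hkv} for $k=m=d$, and Kano and Kyn\v{c}l~\cite{KK} proved it for $k=m-1=d$. The planar case and the case $k-1=m=d$ are in~\cite{HKV}. Blagojevi\'c, Rote, Steinmeyer and Ziegler~\cite{BRSZ} then settled the whole case $m=d$; see~\cite{BPSZ} for continuous analogues with more colors. For $d\ge3$, these results on Conjecture~\ref{conj_hkv} use topological methods and allow at most $d+1$ colors. The proof of Theorem~\ref{thm_cyclic} is a greedy algorithm. It extends the familiar greedy procedure for splitting a necklace with one bead of each color per thief; see~\cite{MS} for the case of two thieves.

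For Conjecture~\ref{conj_aa}, Akiyama and Alon~\cite{AA} obtained the bound $N^{d-1/t^{d-1}}$ from their partition theorem. In the plane, the case $t=2$ goes back to Hopf and Pannwitz~\cite{HP}, and the answer is $N$, in agreement with Theorem~\ref{thm_two}. Pach and T\"or\H{o}csik~\cite{PT} proved the planar conjecture for all $t$, and T\'oth~\cite{Toth} improved their bound to $O(t^2N)$. Suk~\cite{Suk} proved the case $d=3$, $t=2$ by applying a planar theorem to the link of a vertex.

The proof of Theorem~\ref{thm_two} combines two known ideas. One is the linear dependence behind Lov\'asz's bound for color-critical hypergraphs~\cite{Lov}. The other is taking a mixed difference at a vertex of a hyperplane arrangement, as in the work of Varchenko and Gelfand~\cite{VG}. For Theorem~\ref{thm_sandwich} we use dependences of higher order, which are stresses in the sense of Kalai, Nevo and Novik~\cite{KNN}, together with a tensor form of Fan's parity lemma~\cite{Fan}.

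\section{Auxiliary results}

We begin with the standard description of Radon partitions in cyclic sets~\cite{Breen}. An increasing sequence of points \emph{alternates} between disjoint sets $A$ and $B$ if it lies in $A\cup B$ and no two consecutive terms lie in the same set.

\begin{lemma}\label{lemma_radon}
Let $A$ and $B$ be disjoint subsets of a cyclic set in $\R^d$. If $\conv A$ meets $\conv B$, then some increasing sequence of $d+2$ points alternates between $A$ and $B$.
\end{lemma}

\begin{proof}
By Kirchberger's theorem, there are $A'\subseteq A$ and $B'\subseteq B$ with intersecting convex hulls and $|A'|+|B'|\le d+2$. This gives a nontrivial affine dependence that is nonnegative on $A'$ and nonpositive on $B'$. By general position, it involves exactly $d+2$ points $x_1<\dots<x_{d+2}$. By Cramer's rule, up to a common factor, the coefficient of $x_i$ is $(-1)^i$ times the orientation determinant of the other points. These determinants all have the same sign, so the coefficients alternate in sign.
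\end{proof}

The next lemma says that every sufficiently large subset of two bases supports an exchange. Its proof uses the shortest-cycle argument from matroid intersection. The symbol $\triangle$ denotes symmetric difference.

\begin{lemma}\label{lemma_exchange}
Let $B$ and $B'$ be disjoint bases of a matroid of rank $r$, and let $S\subseteq B\cup B'$ satisfy $|S|>r$. Then there is a nonempty set $D\subseteq S$ such that $B\triangle D$ and $B'\triangle D$ are both bases.
\end{lemma}

\begin{proof}
The set $T=(B\cup B')\setminus S$ has fewer than $r$ elements. Hence its closure $\cl T$ contains no basis, and $S'=(B\cup B')\setminus\cl T$ is a nonempty subset of $S$.

For $x\in S'$, let $C(x)$ be the fundamental circuit of $x$ with respect to whichever of $B,B'$ does not contain $x$. Draw an arc from $x$ to every element of $S'$ in $C(x)\setminus\{x\}$. There is at least one such element, since otherwise $C(x)\setminus\{x\}\subseteq\cl T$ and so $x\in\cl T$. Thus the directed graph on $S'$ has a directed cycle.

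Let $D$ be the vertex set of a shortest directed cycle, and let $x^+$ denote the successor of $x$ on it. The cycle alternates between $B$ and $B'$. It has no chord, so
\begin{equation}\label{eq_chord}
C(x)\cap D=\{x,x^+\}\qquad\text{for every }x\in D.
\end{equation}
Starting from $B$, take the elements $x\in D\cap B'$ one at a time, inserting $x$ and removing $x^+$. By~\eqref{eq_chord}, no element of $C(x)$ has been removed before the step that inserts $x$. So $C(x)$ is still the fundamental circuit of $x$ at that step, and every step produces a basis. The final basis is $B\triangle D$. The same argument applies to $B'$.
\end{proof}

For the last lemma, let $\mathcal T$ be an iterated barycentric subdivision of the boundary of the $d$-dimensional cross-polytope, regarded as a triangulation of $S^{d-1}$. It is centrally symmetric, and all coordinate subspheres and their coordinate hemispheres are subcomplexes. Write $|\sigma|$ for the number of vertices of a simplex $\sigma$. A \emph{flag} is a chain $\sigma_1\subset\dots\subset\sigma_d$ of simplices of $\mathcal T$ with $|\sigma_i|=i$.

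The lemma is a tensor form of a special case of Fan's lemma~\cite{Fan}. We prove it by the usual induction over hemispheres, as in~\cite{PS}.

\begin{lemma}\label{lemma_flags}
Let $V$ be a vector space over a field of characteristic $2$, and let $\eta_1,\dots,\eta_d\in V$. Suppose that every nonempty simplex $\sigma$ of $\mathcal T$ is assigned a vector $y_\sigma\in V$ so that $y_\sigma+y_{-\sigma}=\eta_{|\sigma|}$. Then
\[
\sum_{\sigma_1\subset\dots\subset\sigma_d}y_{\sigma_1}\otimes\dots\otimes y_{\sigma_d}=\eta_1\otimes\dots\otimes\eta_d,
\]
where the sum is over all flags.
\end{lemma}

\begin{proof}
For a simplex $\sigma$ with $|\sigma|=i$, put
\[
G(\sigma)=\sum y_{\sigma_1}\otimes\dots\otimes y_{\sigma_{i-1}},
\]
where the sum is over the chains $\sigma_1\subset\dots\subset\sigma_{i-1}\subset\sigma$ with $|\sigma_j|=j$. For $i=1$ this means $G(\sigma)=1$.

We claim that $G(-\sigma)=G(\sigma)$. The sum $G(-\sigma)$ arises from $G(\sigma)$ by replacing each $y_{\sigma_j}$ with $y_{\sigma_j}+\eta_j$. After expanding, a term with $\eta_j$ in position $j$ does not depend on $\sigma_j$. Given the other members of the chain, there are exactly two choices for $\sigma_j$. All such terms therefore cancel in pairs, which proves the claim.

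Let $S^{i-1}$ be the subsphere in the first $i$ coordinates, and let $E_i$ be its hemisphere $x_i\ge0$. Put
\[
\Phi_i=\sum_{\sigma\subseteq S^{i-1},\ |\sigma|=i}G(\sigma)\otimes y_\sigma .
\]
In each antipodal pair of simplices in this sum, exactly one lies in $E_i$. By the claim,
\[
\Phi_i=\Bigl(\sum_{\sigma\subseteq E_i,\ |\sigma|=i}G(\sigma)\Bigr)\otimes\eta_i .
\]
In particular, $\Phi_1=\eta_1$. For $i\ge2$, the tensor $G(\sigma)$ is the sum of $G(\tau)\otimes y_\tau$ over the facets $\tau$ of $\sigma$. In the sum over $E_i$, each $\tau\subseteq S^{i-2}$ occurs once and every other $\tau$ occurs twice. Hence $\Phi_i=\Phi_{i-1}\otimes\eta_i$. Since $\Phi_d$ is the sum over all flags, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm_cyclic}}

By Lemma~\ref{lemma_radon}, the theorem follows from a statement that involves no geometry.

\begin{theorem}\label{thm_necklace}
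Let $M$ be a matroid of rank $r$ on a linearly ordered set $X$ that is the union of $n$ disjoint bases. Then $X$ has a partition into bases $B_1,\dots,B_n$ such that no increasing sequence of $r+2$ elements alternates between two of them. The partition can be found in polynomial time with an independence oracle.
\end{theorem}

\begin{proof}
Call an assignment of some elements of $X$ to indices in $[n]$ \emph{feasible} if it extends to an assignment of all of $X$ in which every index receives a basis. The empty assignment is feasible by assumption.

We keep a list of the $n$ indices, initially in any order, and process the elements of $X$ in increasing order. Each element is given to the first index in the list for which the assignment stays feasible, and that index is then moved to the front of the list. A suitable index always exists, so we end with a partition into bases $B_1,\dots,B_n$.

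Testing feasibility is a matroid partition problem. If $A_j$ is the set given to $j$ so far, then each $A_j$ must be independent, and the unassigned elements must split into independent sets of the contractions $M/A_1,\dots,M/A_n$. These conditions suffice because $|X|=rn$, and they can be tested in polynomial time~\cite{Edm}.

Fix distinct $i,j\in[n]$. Call $x\in B_i\cup B_j$ a \emph{switch} if it has an immediate predecessor in $B_i\cup B_j$, and this predecessor lies in the other of the two bases. Let $S$ be the set of switches. An alternating sequence of length $r+2$ would give $r+1$ switches, so it suffices to show that $|S|\le r$.

Suppose that $|S|>r$. Take $D\subseteq S$ from Lemma~\ref{lemma_exchange}, applied to $B_i$ and $B_j$, and let $x$ be the smallest element of $D$. By symmetry, assume that $x\in B_j$. The predecessor of $x$ in $B_i\cup B_j$ lies in $B_i$. When that predecessor was processed, $i$ moved to the front, and $j$ did not move to the front again before $x$ was processed. So $i$ was ahead of $j$ in the list when $x$ was processed.

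Now replace $B_i$ and $B_j$ by $B_i\triangle D$ and $B_j\triangle D$. The result is a partition into bases that agrees with ours on all elements smaller than $x$ and gives $x$ to $i$. Hence giving $x$ to $i$ was feasible, and the algorithm would not have chosen $j$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm_two}}

Let $F$ be a $d$-graph on $X$ with $|F|>\binom{N}{d-1}$. By counting equations, there are real numbers $c_e$, $e\in F$, not all zero, such that
\begin{equation}\label{eq_cycle}
\sum_{e\in F,\ e\supseteq T}c_e=0
\end{equation}
for every $T\subseteq X$ with $|T|=d-1$. Then~\eqref{eq_cycle} also holds when $|T|<d-1$. Indeed, adding the equations for all $(d-1)$-element supersets of $T$ counts each edge containing $T$ exactly $d-|T|$ times.

For $A\subseteq X$, put
\[
f(A)=\sum_{e\in F,\ e\subseteq A}c_e .
\]
By inclusion--exclusion and~\eqref{eq_cycle},
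\begin{equation}\label{eq_symmetry}
f(X\setminus A)=\sum_{T\subseteq A}(-1)^{|T|}\sum_{e\in F,\ e\supseteq T}c_e=(-1)^df(A).
\end{equation}
So if $f(A)\ne0$, then both $A$ and $X\setminus A$ contain an edge. It remains to find such a set $A$ that is cut off by a hyperplane.

Choose an edge $e_0$ with $c_{e_0}\ne0$. Let $\ell$ be a nonconstant affine function vanishing on $e_0$. By general position, it vanishes at no other point of $X$. Let $A_0=\{p\in X:\ell(p)>0\}$. Then
\[
\sum_{S\subseteq e_0}(-1)^{d-|S|}f(A_0\cup S)=c_{e_0}.
\]
To see this, note that the coefficient of $c_e$ on the left is $1$ if $e_0\subseteq e\subseteq A_0\cup e_0$ and $0$ otherwise, and that the only such edge is $e_0$. Hence $f(A)\ne0$ for some $A=A_0\cup S$ with $S\subseteq e_0$.

Since $e_0$ is affinely independent, there is an affine function $\ell'$ equal to $1$ on $S$ and to $-1$ on $e_0\setminus S$. For small $\varepsilon>0$, the function $\ell+\varepsilon\ell'$ is positive on $A$ and negative on $X\setminus A$. By~\eqref{eq_symmetry}, each of these two sets contains an edge, and the two edges are disjoint. \qed

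\section{Proof of Theorem~\ref{thm_sandwich}}

We deduce the theorem from the following statement about continuous families of halfspaces.

\begin{theorem}\label{thm_odd}
Let $F$ be a $d$-graph on a set $X$ of $N$ points in general position in $\R^d$, with $|F|>2d^3t\binom{N}{d-1}$. Let $h\colon S^{d-1}\to\R$ be continuous and satisfy $h(-\theta)=-h(\theta)$. Then one of the halfspaces
\[
H(\theta)=\{x\in\R^d:\langle\theta,x\rangle>h(\theta)\},\qquad\theta\in S^{d-1},
\]
contains $t$ pairwise vertex-disjoint edges.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm_sandwich}]
Let $F$ be the given $d$-graph, and let $\mathcal Y$ be the family of unions of $t$ pairwise vertex-disjoint edges. It is nonempty by Theorem~\ref{thm_odd} with $h=0$. The function
\[
a(\theta)=\max_{Y\in\mathcal Y}\ \min_{p\in Y}\ \langle\theta,p\rangle
\]
is continuous, and the halfspace $\langle\theta,x\rangle>b$ contains a member of $\mathcal Y$ if and only if $b<a(\theta)$.

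Apply Theorem~\ref{thm_odd} to $h(\theta)=\bigl(a(\theta)-a(-\theta)\bigr)/2$. We obtain $\theta$ with $h(\theta)<a(\theta)$, that is, $a(\theta)+a(-\theta)>0$. Then also $h(-\theta)<a(-\theta)$. So the opposite halfspaces $H(\theta)$ and $H(-\theta)$ both contain a member of $\mathcal Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_odd}}

Suppose that no $H(\theta)$ contains $t$ pairwise vertex-disjoint edges. For each $\theta$, take a maximal vertex-disjoint family of edges in $H(\theta)$, and let $C_\theta$ be its union. Then $|C_\theta|\le d(t-1)$, and $C_\theta$ meets every edge contained in $H(\theta)$. We will find a direction $v$ and an edge in $H(v)$ that misses $C_v$. Put
\[
s=2d^2(t-1)+d .
\]

\paragraph{The triangulation.}
For $p\in X$, let $g_p(\theta)=\langle\theta,p\rangle-h(\theta)$. These functions are continuous and odd. By general position, at most $d$ of them vanish at any $\theta$. By compactness, there is $\delta>0$ such that, for every $\theta$, at most $d$ points $p$ satisfy $|g_p(\theta)|\le\delta$.

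Choose the triangulation $\mathcal T$ of Lemma~\ref{lemma_flags} so fine that each $g_p$ varies by less than $\delta$ on every simplex. For a nonempty simplex $\sigma$, let $Z_\sigma$ be the set of points $p$ such that $g_p$ has a zero on $\sigma$. Then $|Z_\sigma|\le d$, as we see by evaluating at any one point of $\sigma$. Define
\[
S_\sigma=Z_\sigma\cup\bigcup_{v\text{ a vertex of }\sigma}\bigl(C_v\cup C_{-v}\bigr).
\]
We have $S_\sigma=S_{-\sigma}$ and $|S_\sigma|\le d+d\cdot2d(t-1)=s$.

\paragraph{The multilinear form.}
Let $\K$ be a field of characteristic $2$ with at least $N$ elements, and label the points of $X$ by distinct elements of $\K$. Let $W\subseteq\K^X$ be the space of functions given by polynomials of degree less than $s$ in the label. Then $\dim W\le s$. By interpolation, every function on at most $s$ points of $X$ extends to a member of $W$.

Fix a linear order on $X$, and write each edge as an increasing tuple. For coefficients $c_e\in\K$, $e\in F$, consider the multilinear form
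\[
B(y_1,\dots,y_d)=\sum_{e=(p_1,\dots,p_d)\in F}c_e\,y_1(p_1)\cdots y_d(p_d),\qquad y_1,\dots,y_d\in\K^X .
\]
We require $B$ to vanish whenever one of its arguments lies in $W$. This gives one linear equation in the $c_e$ for each choice of a position $i\in[d]$, a basis vector of $W$, and an increasing $(d-1)$-tuple of points for the other positions. The number of equations is at most
\[
ds\binom{N}{d-1}\le2d^3t\binom{N}{d-1}<|F|.
\]
So there is a nonzero solution, and we fix one. The form $B$ then descends to a multilinear form on $V=\K^X/W$.

Choose an edge $e_0=(q_1,\dots,q_d)$ with $c_{e_0}\ne0$, and let $\eta_i\in\K^X$ be the indicator function of $q_i$. Then
\begin{equation}\label{eq_nonzero}
B(\eta_1,\dots,\eta_d)=c_{e_0}\ne0 .
\end{equation}

\paragraph{The labels.}
For every nonempty simplex $\sigma$, interpolation gives a function $\xi_\sigma\in\eta_{|\sigma|}+W$ that vanishes on $S_\sigma$. Since $S_\sigma=S_{-\sigma}$, we may take $\xi_\sigma=\xi_{-\sigma}$. Define $y_\sigma\in\K^X$ by
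\[
y_\sigma(p)=\begin{cases}\xi_\sigma(p)&\text{if $g_p>0$ throughout $\sigma$,}\\ 0&\text{otherwise.}\end{cases}
\]
If $p\in Z_\sigma$, then $\xi_\sigma(p)=0$. If $p\notin Z_\sigma$, then $g_p$ is positive throughout exactly one of $\sigma$ and $-\sigma$. Therefore $y_\sigma+y_{-\sigma}=\xi_\sigma$, which equals $\eta_{|\sigma|}$ in $V$.

By Lemma~\ref{lemma_flags} and~\eqref{eq_nonzero},
\[
\sum_{\sigma_1\subset\dots\subset\sigma_d}B(y_{\sigma_1},\dots,y_{\sigma_d})=B(\eta_1,\dots,\eta_d)\ne0 .
\]
Hence there are a flag $\sigma_1\subset\dots\subset\sigma_d$ and an edge $(p_1,\dots,p_d)\in F$ with $y_{\sigma_i}(p_i)\ne0$ for all $i\in[d]$.

Let $v$ be the only vertex of $\sigma_1$. It is a vertex of every $\sigma_i$. Since $y_{\sigma_i}(p_i)\ne0$, we have $g_{p_i}(v)>0$ and $p_i\notin S_{\sigma_i}\supseteq C_v$. Thus the edge lies in $H(v)$ and misses $C_v$, contrary to the choice of $C_v$. \qed

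\section{Final remarks}

We have not proved Conjecture~\ref{conj_hkv} for cyclic sets when $k>d$. The $d$-colorful sets of size $k$ are the bases of a matroid of rank $k$, so Theorem~\ref{thm_cyclic} gives the desired partition for cyclic sets in $\R^k$. Lowering the dimension to $d$ requires more than the matroid axioms. For example, take the direct sum of $d$ parallel pairs, order the pairs consecutively, and append two loops. Any partition into two spanning sets of equal size splits each pair and also splits the two loops. It therefore has an alternating sequence of length $d+2$, and on the moment curve in $\R^d$ the two convex hulls meet.

For $n=2$ and rank $d$, the existence statement in Theorem~\ref{thm_cyclic} holds for every set in general position. Indeed, the hyperplane spanned by one basis $B$ cuts the other basis into two parts $Y$ and $Y'$. By Greene's multiple exchange theorem~\cite{Greene}, there is a partition $B=Z\cup Z'$ such that $Y\cup Z$ and $Y'\cup Z'$ are bases. A small perturbation of the hyperplane separates them.

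We have also not proved Conjecture~\ref{conj_aa} when $d\ge3$ and $t\ge3$. In Theorem~\ref{thm_sandwich}, edges on opposite sides of the hyperplane are disjoint, but edges on the same side may cross. The theorem cannot simply be applied again to each side, because it does not guarantee that the two sides retain enough edges.

\end{document}
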